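\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{Main}{Main Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}

\newcommand{\Oka}{\mathcal{O}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Brill-Noether Problem for Small Slopes]
{An Elementary Solution of the Brill-Noether Problem \\
for Semistable Bundles of Slope at Most One}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the theorem of Daskalopoulos-Wentworth and of
Brambila-Paz, Grzegorczyk and Newstead which determines how many sections a
semistable bundle of slope between zero and one can have. The bundles are
obtained by repeatedly exchanging the maximal destabilizing subbundle with its
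quotient. The only tools are Riemann-Roch and Serre duality.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof of the existence
theorem of higher rank Brill-Noether theory for semistable bundles of slope at
most one.

Let $\Sigma$ be any compact Riemann surface of genus $g\geq 2$. The theorem,
which is due to Daskalopoulos and Wentworth \cite{DW} and to Brambila-Paz,
Grzegorczyk and Newstead \cite{BGN}, is the following:

\begin{Main}
Let $r\geq 2$, $0\leq d\leq r$ and $k\geq 1$ be integers. Then $\Sigma$ carries
a semistable bundle $E$ of rank $r$ and degree $d$ with $h^0(E)\geq k$ if and
only if $k\leq r$ and, in case $d\neq 0$,
\begin{equation}\label{E:main}
r\leq d+(r-k)g\ .
\end{equation}
\end{Main}

The substantial part is existence. In \cite{DW} it is proved by minimizing the
Yang-Mills-Higgs functional. This requires the vortex equations, weak
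compactness, energy estimates, and a case by case study of the critical points
within an induction on the rank. The proof in \cite[\S\S 4--6]{BGN} is
algebraic. It shows that for $0<d<r$ a general extension of a general stable
bundle by $\Oka^{\oplus k}$ is stable, by counting the parameters of all
destabilizing diagrams and then proving an inequality in six integer variables.
That method also yields stable bundles and the dimension of the Brill-Noether
locus, matters which lie outside the Main Theorem and are not treated here. For
larger slopes, see \cite{M} and the survey \cite{GT}.

The proof below involves no analysis, moduli spaces, families or general
bundles. It rests on one definition. Call a bundle $E$ \emph{admissible} if
\begin{itemize}
\item[(a)] $H^0(E^\ast)=0$, and
\item[(b)] no subsheaf of $E$ has slope greater than $1$.
\end{itemize}
An admissible bundle with $k$ sections is easy to write down. If it is not
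semistable, we take its maximal destabilizing sequence $0\to A\to E\to B\to 0$
and replace $E$ by a non-split extension in the opposite order,
$0\to B\to E'\to A\to 0$. The new bundle is admissible and strictly less
unstable. The point is that the necessary condition \eqref{E:main} holds for all
admissible bundles, semistable or not. Applied to $A$ and $B$, it shows at once
that the exchange can be made without losing any sections.

Several ingredients are borrowed. The closest earlier work is \cite{DW}, from
which come the plan of minimizing a measure of instability and the use of
extensions to which all sections lift. Lemma \ref{L:extension} is a variant of
\cite[Lemma 3.2]{DW}; admissibility takes the place of the numerical hypotheses
and case distinctions needed there. The exchange of the maximal destabilizing
subsheaf of \cite{HN} with its quotient is familiar from Langton's proof of
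semistable reduction \cite{L}. Lemma \ref{L:bounds} is essentially the known
bound (cf.\ \cite[Lemma 3.1]{DW}, \cite[Theorem 3.3]{BGN}), and the device of
twisting by the canonical bundle appears in the account of Mercat's theorem in
\cite[\S 4]{GT}. The extensions in Lemma \ref{L:special} are of the type used in
\cite[\S 3]{BGN}. What this note adds is the observation that the whole descent
can be run inside the class of admissible bundles, where necessity implies
sufficiency.

\section{The Maximal Destabilizing Subbundle}\label{S:exchange}

Write $\mu=\deg/\rk$ for the slope. Subsheaves are coherent, and are understood
to be nonzero whenever their slope is mentioned. Given an exact sequence of
bundles $0\to E_1\to E\to E_2\to 0$, a subsheaf $S\subset E$ is an extension of
its image in $E_2$ by $S\cap E_1$. Hence $\mu(S)$ is the average of the slopes
of these two sheaves, weighted by their ranks. In particular, (b) is preserved
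by extensions, and so, clearly, is (a).

For a nonzero admissible bundle $E$, set
$$
m(E)=\max\left\{(\mu(S),\rk S) : 0\neq S\subset E\right\}\ ,
$$
where pairs are ordered lexicographically. The maximum exists because the slopes
are at most $1$ and have denominators at most $\rk E$.

\begin{Prop}\label{P:exchange}
Let $E$ be an admissible bundle of positive degree which is not semistable. Let
$A\subset E$ be a subsheaf realizing $m(E)$, and put $B=E/A$.
\begin{itemize}
\item[(i)] $A$ and $B$ are nonzero admissible bundles, and $\mu(B)<\mu(A)$.
\item[(ii)] If $0\to B\to E'\to A\to 0$ is a non-split extension, then $E'$ is
admissible and $m(E')<m(E)$.
\end{itemize}
\end{Prop}

\begin{proof}
(i) By maximality, $A$ is saturated and semistable, and $\mu(A)>\mu(E)>0$. Thus
$B$ is a nonzero bundle, and $H^0(A^\ast)=0$. Also $H^0(B^\ast)\subset
H^0(E^\ast)=0$. Next,
\begin{equation}\label{E:strict}
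\mu(T)<\mu(A)\leq 1\quad\text{for every nonzero subsheaf } T\subset B\ ,
\end{equation}
since otherwise the preimage of $T$ in $E$ would have slope at least $\mu(A)$
and rank greater than $\rk A$. Hence both $A$ and $B$ satisfy (b), and
$\mu(B)<\mu(A)$.

(ii) As an extension of admissible bundles, $E'$ is admissible. Let
$0\neq S\subset E'$. If $S\cap B\neq 0$, then $\mu(S)<\mu(A)$ by
\eqref{E:strict} and the semistability of $A$. If $S\cap B=0$, then $S$ embeds
in $A$, so $\mu(S)\leq\mu(A)$ and $\rk S\leq\rk A$. Equality in both would make
$S\to A$ an isomorphism and split the extension. In either case,
$(\mu(S),\rk S)<(\mu(A),\rk A)=m(E)$.
\end{proof}

\section{Technical Lemmas}\label{S:technical}

We need three facts about the sections of admissible bundles. Observe that
\eqref{E:main} may be rewritten as $gk\leq d+r(g-1)$.

\begin{Lem}\label{L:bounds}
An admissible bundle $E$, of any rank $r$ and any degree $d$, satisfies
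$g\,h^0(E)\leq d+r(g-1)$.
\end{Lem}

\begin{proof}
Suppose first that no nonzero section of $E$ has a zero. Then
$H^0(E)\otimes\Oka\to E$ is injective. Tensoring with the canonical bundle $K$
and taking sections gives
$$
g\,h^0(E)\leq h^0(E\otimes K)=d+r(g-1)\ ,
$$
where the equality is Riemann-Roch, since $h^1(E\otimes K)=h^0(E^\ast)=0$.

If a nonzero section vanishes at a point $p$, then by (b) the line subbundle it
spans is $\Oka(p)$. The quotient $E/\Oka(p)$ inherits (a). It also inherits (b),
because the preimage of a subsheaf of slope greater than $1$ would have slope
greater than $1$. Since $h^0(\Oka(p))=1$, induction on the rank (starting from
the zero bundle) gives
\[
g\,h^0(E)\leq g+(d-1)+(r-1)(g-1)=d+r(g-1)\ . \qedhere
\]
\end{proof}

\begin{Lem}[{cf.\ \cite[Lemma 3.2]{DW}}]\label{L:extension}
If $A$ and $B$ are nonzero admissible bundles with $\mu(B)<\mu(A)$, then some
non-split extension $0\to B\to E'\to A\to 0$ has $h^0(E')=h^0(A)+h^0(B)$.
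\end{Lem}

\begin{proof}
Sending an extension class to its connecting homomorphism is a linear map
$$
H^1(A^\ast\otimes B)\lra\Hom\left(H^0(A),H^1(B)\right)\ ,
$$
and any nonzero element of the kernel will do. So it is enough to check that
$h^0(A)\,h^1(B)<h^1(A^\ast\otimes B)$. Put $x=1-\mu(A)$ and $y=1-\mu(B)$, so
that $0\leq x<y$. By Lemma \ref{L:bounds} and Riemann-Roch,
$$
\frac{h^0(A)}{\rk A}\leq 1-\frac{x}{g}\ ,\qquad
\frac{h^1(B)}{\rk B}\leq\Bigl(1-\frac{y}{g}\Bigr)-(1-y)+(g-1)
=(g-1)\Bigl(1+\frac{y}{g}\Bigr)\ .
$$
Multiplying these and discarding the term in $xy$, which is $\leq 0$, we get
$$
\frac{h^0(A)\,h^1(B)}{\rk A\,\rk B}
\leq g-1+\frac{g-1}{g}(y-x)
< g-1+(y-x)
\leq\frac{h^1(A^\ast\otimes B)}{\rk A\,\rk B}\ .
$$
The last step is Riemann-Roch for $A^\ast\otimes B$, whose slope is $x-y$.
\end{proof}

The last lemma provides the bundle from which the descent starts.

\begin{Lem}\label{L:special}
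If $0<d\leq r$ and \eqref{E:main} holds, then there is an admissible bundle $E$
of rank $r$ and degree $d$ with $h^0(E)\geq k$.
\end{Lem}

\begin{proof}
The inequality \eqref{E:main} forces $k\leq r$, and it is satisfied when $k=d$.
Increasing $k$ if necessary, we may therefore assume $d\leq k\leq r$. Choose a
nontrivial line bundle $L$ of degree $0$ and put $F=L^{\oplus(r-k)}$. Then
$h^0(F^\ast)=0$, and \eqref{E:main} says precisely that
$$
h^1(F^\ast)=(r-k)(g-1)\geq k-d\ .
$$
Take $k-d$ linearly independent classes in $H^1(F^\ast)$. They define an
extension
$$
0\lra\Oka^{\oplus(k-d)}\lra N\lra F\lra 0
$$
whose dual has injective connecting homomorphism
$H^0(\Oka^{\oplus(k-d)})\to H^1(F^\ast)$. Hence $H^0(N^\ast)=0$. For any point
$p$, the bundle $E=N\oplus\Oka(p)^{\oplus d}$ has rank $r$, degree $d$ and
$h^0(E)\geq k$, and it satisfies (a). It satisfies (b) because it is an iterated
extension of line bundles of degree $0$ or $1$.
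\end{proof}

\section{Proof of the Main Theorem}\label{S:proof}

Suppose $d=0$. A nonzero section of a semistable bundle $E$ of degree $0$ has no
zeros, so $H^0(E)$ injects into a fiber and $h^0(E)\leq r$. The semistable
bundle $\Oka^{\oplus r}$ attains this bound.

Now let $0<d\leq r$. A semistable bundle of rank $r$ and degree $d$ is
admissible. If it has $k$ independent sections, then Lemma \ref{L:bounds} gives
\eqref{E:main}, and hence also $k\leq r$. This proves necessity.

Conversely, assume \eqref{E:main}, and consider the admissible bundles of rank
$r$ and degree $d$ with at least $k$ independent sections. Such bundles exist by
Lemma \ref{L:special}. On them $m$ takes only finitely many values, since its
first entry is a fraction in $[0,1]$ with denominator at most $r$ and its second
entry is at most $r$. Choose one, $E$, with $m(E)$ minimal.

Suppose $E$ is not semistable, and let $0\to A\to E\to B\to 0$ be as in
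Proposition \ref{P:exchange}. By part (i) of that proposition and Lemma
\ref{L:extension}, there is a non-split extension $0\to B\to E'\to A\to 0$ with
$$
h^0(E')=h^0(A)+h^0(B)\geq h^0(E)\geq k\ .
$$
The bundle $E'$ has rank $r$ and degree $d$, and by part (ii) it is admissible
with $m(E')<m(E)$. This contradicts the choice of $E$. Hence $E$ is semistable.
\qed

\end{document}
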